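# Dense Orbits in Infinite Step Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the billiard in $\Omega=\bigcup_{n\ge0}[n,n+1]\times[0,p_n]$, where $p_0=1$ and $p_n\searrow0$. If $\liminf 40^np_n=0$, we prove that in almost every direction *every* orbit is dense. Under the weaker condition $\sum n^{-2}\log(1/p_n)=\infty$, we prove that the orbit of any given point is dense in almost every direction. The second result settles the question of topological transitivity left open by Degli Esposti, Del Magno and Lenci for $p_n=2^{-n}$. The first proves the minimality they conjectured when the ratio $1/2$ is replaced by any ratio below $1/40$.

## 1 Introduction

In a billiard, a point travels at unit speed through a plane domain and obeys the mirror law at the boundary. For a polygon with finitely many sides and rational angles, the topological dynamics is well understood: outside a countable set of directions, every infinite semi-orbit is dense [ZK]. This paper is about the same question for a class of non-compact polygons.

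The tables are the *infinite step billiards* of Degli Esposti, Del Magno and Lenci [DDL1]. Given $1=p_0\ge p_1\ge\dots>0$ with $p_n\to0$, let
$$\Omega=\bigcup_{n\ge0}\,[n,n+1]\times[0,p_n],$$
with coordinates $(X,Y)$. The orbits of slope $\pm\alpha$ fill an invariant surface $R_\alpha$ made of four copies of $\Omega$. The left wall lifts to a circle $L=\{0\}\times[-1,1[$. A semi-orbit *escapes* if $X$ eventually increases to infinity along it. As in [DDL1], an orbit meeting a vertex is continued as a one-sided limit of nearby orbits.

We collect what is known about these tables.

**Proposition 1.**

*(i)* [DDL1] *Let $p_n=2^{-n}$. For almost every $\alpha$ there is exactly one escape orbit $\eta_\alpha$, and the closure of $\eta_\alpha\cap L$ is either $L$ or a Cantor set.*

*(ii)* [DDL2] *The same holds if $p_{n+1}\le\lambda p_n$ for all $n$, with $\lambda<(\sqrt6-1)/5$.*

*(iii)* [DDL1] *For each irrational $\alpha$ there are tables, depending on $\alpha$, that are ergodic in that direction.*

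*(iv)* [DDL2], following [Tr] *A Baire-generic table of finite area is ergodic in almost every direction.*

The authors of [DDL1] conjectured that their table is minimal for almost every $\alpha$, and noted that even topological transitivity was out of reach of their methods. Later work on infinite surfaces includes Treviño's ergodicity criterion [Tre], and the minimality criterion and genericity theorem of Fougeron and Schmidhuber [FS]. These criteria require control of a renormalization orbit. There is a real obstacle here: with infinitely many singularities, an invariant Cantor set can exist in a direction without saddle connections [DHV, §4.3]. We know of no earlier proof that an explicit step billiard is minimal, or transitive, in almost every direction.

We prove minimality when the heights decay at a sufficient exponential rate (Theorem 1). We then prove that the orbit of each given point is dense for almost every $\alpha$, in a class that contains all exponential tables (Theorem 2). The consequences for the escape orbit are drawn in Theorem 3.

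Both proofs begin by opening a window in the left wall. The first uses an induction on complexity, in the spirit of Kerckhoff, Masur and Smillie [KMS] and of the non-divergence estimates of Kleinbock–Margulis [KM] and Minsky–Weiss [MW]. The new point is that only a fixed factor is lost at each corner. The second combines the classical length–area method with boundary uniqueness for holomorphic functions of a complex slope.

### 1.1 General results

**Theorem 1.** *Suppose that $\liminf_{n\to\infty}40^np_n=0$. For almost every $\alpha$, each semi-orbit either escapes or is dense in $R_\alpha$, and no orbit escapes in both time directions. In particular, every orbit is dense.*

The proof is given in Section 1.4.

Let $\Omega^{(n)}$ be the table closed by a wall at $X=n$. Call $\alpha$ *regular* if no orbit segment of slope $\pm\alpha$ joins two vertices, possibly equal, in any $\Omega^{(n)}$. All but countably many slopes are regular. For these, every $\Omega^{(n)}$ is minimal [ZK].

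**Lemma 1.** *Let $\alpha$ be regular. Every semi-orbit is unbounded and eventually avoids the vertices. If it does not escape, it returns to $X=0$ infinitely often.*

*Proof.* By regularity, an orbit meets a vertex at most once. A bounded semi-orbit would be a non-dense semi-orbit of some $\Omega^{(n)}$. Since the heights do not increase, a particle moving left reaches $X=0$ before it meets any other vertical wall. Q.E.D.

### 1.2 The Return Map

Let $P$ be the first return map to $L$, and put $\sigma(y)=-y$. Let $L_0\subset L$ consist of the points that return without meeting a vertex. This set is open. It has full measure, because the points that travel directly to $X=n$ have measure $2p_n$. On $L_0$ the map $P$ is injective and locally a translation.

Glue two copies of $\Omega$ along all sides except the left wall. The result is a punctured disc with boundary $L$. The orbit of $y\in L_0$ draws an arc in this disc from $y$ to $Qy:=\sigma Py$, and different arcs are disjoint. So $Q$ is a measure-preserving involution. Up to null sets, it preserves each of the two arcs of $L$ between $y$ and $Qy$.

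**Lemma 2.** *Let $\alpha$ be regular. A semi-orbit whose collisions are dense in the left wall is dense in $R_\alpha$.*

*Proof.* By symmetry and Lemma 1, we may take a forward semi-orbit that avoids the vertices. Let $K$ be the closure of its crossings with $L$. The hypothesis says that $K\cup\sigma K=L$.

Continuity gives $P(K\cap L_0)\subset K$, so $PK=K$ up to null sets. Hence $f=1_K-1_{\sigma K}$ satisfies $f\circ\sigma=-f$ and $f\circ Q=-f$ almost everywhere. The integral of $f$ therefore vanishes on $L$, on each arc $[-y,y]$, and on the arcs between $y$ and $Qy$.

It follows that $f$ has a continuous primitive $g$ on $L$, with $g\circ\sigma=g$ and with $g\circ P=g$ on $L_0$. Then $g$ is constant on $K$, hence on $K\cup\sigma K=L$. So $f=0$ almost everywhere. Thus $K$ has full measure, and $K=L$.

Finally, almost every point of $R_\alpha$ is reached from $L$ by a segment that avoids the vertices, and the flow is continuous along such segments. Q.E.D.

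### 1.3 A window in the table

A *window* is an interval $I=[a,b]\subset\,]0,1[$ with rational endpoints, regarded as part of the left wall. By Lemma 2, a non-dense semi-orbit of regular slope misses some window.

Remove $I$ from the wall and attach the corridor $]-\infty,0]\times I$. Let $S$ be the double of this polygon along its boundary. It is an open annulus, with a *corridor end* and a *far end*.

Use the coordinates $(X,Y)$ on the front copy and $(X,-Y)$ on the back copy. The transition maps are then translations and half-turns. Convex corners become cone points of angle $\pi$, and reflex corners become cone points of angle $3\pi$.

For each $\alpha\in\mathbb R$, the lines of slope $\alpha$ foliate $S$. A billiard orbit that misses $I$ lifts to a leaf in $\{X\ge0\}$. The *flux* of a polygonal path $c$ is
$$F_\alpha(c)=\int_c|dY-\alpha\,dX| .$$
It vanishes along leaves, and it equals the length along vertical paths.

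### 1.4 Proof of Theorem 1

Fix $I$ and $n\ge1$. Replace the part of the table beyond $X=n$ by $[n,\infty[\,\times[0,p_n]$, and call the resulting double $S_n$. Mark the $n+2$ points
$$W=\{(0,0),(0,1)\}\cup\{(j,p_{j-1}):1\le j\le n\}.$$
They include all cone points of angle $\pi$.

A *cut* is a simple closed curve in $S_n\setminus W$ that separates the two ends. Its *rank* is the number of marked points on its corridor side. A *class* is an isotopy class of cuts in $S_n\setminus W$. For example, the vertical circle $c_j$ at $X=j+\frac12$ has rank $j+2$ and flux $2p_j$. There is only one class of rank $0$. The only class of rank $n+2$ is that of $c_n$.

For a class $\gamma$, let $r_\gamma(\alpha)$ be the infimum of $F_\alpha$ over its polygonal representatives. We use a standard fact on flat surfaces whose cone points of angle $\pi$ are marked [St, DLR]. A simple class has a geodesic representative which is a closed chain of saddle connections and a limit of simple curves of the class. This representative minimizes the flux in every direction at once. To apply the compact theory, truncate the two cylindrical ends and fold them shut. The representative can be taken in $0\le X\le n$, since this region has geodesic boundary.

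Thus there are vectors $(x_i,y_i)$, independent of $\alpha$, such that
$$r_\gamma(\alpha)=\sum_i|y_i-\alpha x_i|,\qquad x_i\in\mathbb Z .$$
Put $w_\gamma=\sum_i|x_i|$. The function $r_\gamma$ is convex, and the triangle inequality gives
$$|r_\gamma(\alpha)-r_\gamma(\alpha')|\le w_\gamma|\alpha-\alpha'|\le r_\gamma(\alpha)+r_\gamma(\alpha').\tag{1}$$
Define
$$U_\gamma(t)=\{\alpha\in\mathbb R: r_\gamma(\alpha)<t\},\qquad B_k(t)=\bigcup_{\operatorname{rank}\gamma\le k}U_\gamma(t).$$

**Lemma 3.** *Suppose that a leaf arc avoids the vertices, misses $I$, lies to the left of $c_n$ and has both endpoints on $c_n$. Then $\alpha\in B_{n+1}(2p_n)$.*

*Proof.* The endpoints are distinct, since a leaf that avoids the vertices cannot retrace itself. Together with one of the two arcs of $c_n$ between these endpoints, the leaf arc forms a cut. Its flux is less than $2p_n$. So it is not isotopic to $c_n$, and its rank is at most $n+1$. Q.E.D.

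It remains to show that cuts of such small flux are rare. Fix $0<d\le\min(a,b-a,1-b)$, and set $p_{-1}=p_{-2}=1$.

**Lemma 4.** *(i) If $w_\gamma=0$ and $\gamma$ has rank at most $k$, then $r_\gamma\ge\min(d,2p_{k-2})$.*

*(ii) If $w_\gamma>0$, then $U_\gamma(t)$ is an interval of length at most $2t$, and*
$$|U_\gamma(t)|\le\frac{t}{t'}\,|U_\gamma(t')|\qquad\text{for } t\le t'.$$

*Proof.* (i) The geodesic lies over a single line $X=j$. If $j=0$, each of its saddle connections has length at least $d$. If $j\ge1$, the class has a representative between $c_{j-1}$ and $c_j$. That region is an annulus with one marked point, so $\gamma$ is the class of $c_{j-1}$ or of $c_j$.

(ii) Suppose that $U_\gamma(t)$ is nonempty, of length $\ell$. By (1), $\ell\le2t/w_\gamma\le 2t$, and $U_\gamma(t')$ contains the $(t'-t)/w_\gamma$-neighborhood of $U_\gamma(t)$. Its length is therefore at least $\ell+(t'-t)\ell/t=\ell t'/t$. Q.E.D.

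**Lemma 5.** *Let $\gamma\ne\gamma'$ have rank at most $k$. If $r_\gamma(\alpha)+r_{\gamma'}(\alpha)<t$, then $\alpha\in B_{k-1}(t)$.*

*Proof.* Among transverse polygonal representatives $c,c'$ of total flux less than $t$, choose a pair with the fewest crossings.

No disc in $S_n\setminus W$ is bounded by one arc of $c$ and one arc of $c'$. Otherwise, take an innermost such disc, exchange its two sides, and push the curves apart at its corners. This preserves both classes, removes two crossings, and changes the total flux as little as we please.

If $c$ and $c'$ are disjoint, the annulus between them contains a marked point, because $\gamma\neq\gamma'$. The curve nearer the corridor then has rank at most $k-1$.

If they cross, add a point $e$ at the corridor end. The corridor side of $c$ becomes a disc, which is divided into pieces by disjoint arcs of $c'$. At least two pieces are bounded by one arc of each curve. One of these does not contain $e$, so it contains a marked point. The piece containing $e$ is therefore bounded by a cut of rank at most $k-1$. That cut consists of non-overlapping arcs of $c$ and $c'$, so its flux is less than $t$. Q.E.D.

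We can now prove the main estimate. Let $A$ be a compact interval of slopes. Put
$$\theta_0=d,\qquad\theta_k=\min\left(\theta_{k-1}/40,\;2p_{k-2}\right),$$
and let $A_k$ be the $\theta_k$-neighborhood of $A$ in $\mathbb R$.

**Proposition 2.** *For $0\le k\le n+1$ and all $t>0$,*
$$|B_k(t)\cap A_k|\le|A_0|\sqrt{t/\theta_k}.$$

*Proof.* We use induction on $k$, and may assume $t<\theta_k$. The class of rank $0$ has flux $2(b-a)\ge d$, which settles $k=0$.

Let $k\ge1$. By Lemma 4(i), only classes with $w_\gamma>0$ contribute. There are countably many classes. So it suffices to bound the union of the $U_\gamma(t)$ over a finite family of classes of rank at most $k$ for which $U_\gamma(t)$ meets $A_k$. Order this family so that $w_\gamma$ is nondecreasing.

Put $t_i=4^it$, and let $m$ be the least integer with $10t_{m-1}\ge\theta_{k-1}$. Then $m\ge2$ and $t_{m-1}<0.4\,\theta_{k-1}$. By Lemma 4(ii), each $U_\gamma(t_{m-1})$ has length less than $0.8\,\theta_{k-1}$. Since it meets $A_k$, it lies in $A_{k-1}$.

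Let $i(\gamma)$ be the least $i\in\{1,\dots,m-1\}$ such that $U_\gamma(t_i)$ meets $U_{\gamma'}(t_i)$ for some earlier class $\gamma'$. If there is none, put $i(\gamma)=m$. Define
$$V_i=\bigcup_{i(\gamma)=i}U_\gamma(t_{i-1})\subset A_{k-1}.$$
We claim that
$$|V_i|\le|A_0|\sqrt{10t_{i-1}/\theta_{k-1}}.\tag{2}$$

For $i=m$ this follows from the choice of $m$. Let $i=i(\gamma)<m$, and pick $\alpha^*\in U_\gamma(t_i)\cap U_{\gamma'}(t_i)$ with $\gamma'$ earlier than $\gamma$. For $\alpha\in U_\gamma(t_{i-1})$, inequality (1) and $w_{\gamma'}\le w_\gamma$ give
$$r_{\gamma'}(\alpha)\le r_{\gamma'}(\alpha^*)+w_\gamma|\alpha-\alpha^*|<2t_i+t_{i-1}.$$
Hence $r_\gamma(\alpha)+r_{\gamma'}(\alpha)<10t_{i-1}$. By Lemma 5, $V_i\subset B_{k-1}(10t_{i-1})$, and (2) follows from the induction hypothesis.

For $i\ge2$, the intervals that make up $V_i$ are pairwise disjoint, by the minimality of $i(\gamma)$. Lemma 4(ii) then gives
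$$\Big|\bigcup_{i(\gamma)=i}U_\gamma(t)\Big|\le4^{-(i-1)}|V_i|.$$
For $i=1$ this is an equality. Summing over $i$ and using (2), we bound the whole union by
$$|A_0|\sqrt{\frac{10t}{\theta_{k-1}}}\;\sum_{i\ge1}2^{-(i-1)}=|A_0|\sqrt{\frac{40t}{\theta_{k-1}}}\le|A_0|\sqrt{\frac t{\theta_k}}.$$
Q.E.D.

*Proof of Theorem 1.* For a window $I$, let $Z_I=\bigcap_{n\ge1}B_{n+1}(2p_n)$, where the $n$-th set is computed in $S_n$.

By hypothesis, there is an $n\ge1$ with $40^np_n\le d/3200$ and $40^np_n\le40^jp_j$ for all $0\le j<n$. For this $n$,
$$\theta_{n+1}=\min\Big(40^{-n-1}d,\ \min_{0\le j<n}40^{\,j+1-n}\,2p_j\Big)\ge80p_n .$$
Proposition 2 gives $|Z_I\cap A|\le(|A|+2d)/\sqrt{40}$. Letting $d\to0$, we see that $Z_I$ has relative measure at most $1/\sqrt{40}$ in every interval. By the Lebesgue density theorem, it is a null set.

Let $\alpha$ be regular and outside all the sets $Z_I$. Suppose that some semi-orbit neither escapes nor is dense. By Lemma 2 it misses a window $I$. By Lemma 1 it contains, for every $n$, an arc as in Lemma 3. Thus $\alpha\in Z_I$, a contradiction.

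An orbit that escapes in both directions meets the left wall finitely many times, so it too misses a window. It also contains an arc from $c_n$ to $c_n$ for every $n$. If this arc meets a vertex, replace it by a nearby parallel arc on the side prescribed by the continuation rule. Lemma 3 gives the same contradiction. Q.E.D.

## 2 The Exponential Step Billiard

The table $p_n=2^{-n}$ decays too slowly for Theorem 1. We treat it by a different argument, which needs only
$$\sum_{n\ge1}\frac{\log(1/p_n)}{n^2}=\infty.\tag{3}$$
Condition (3) holds for $p_n=\lambda^n$ with any $0<\lambda<1$, and also for some subexponential sequences, such as $p_n=e^{-n/\log n}$ for large $n$.

Throughout this section we assume (3), fix a window $I$, and work on the surface $S$ of Section 1.3.

### 2.1 The distance to the far end

Let $\Gamma\subset S$ be the double of $I$. It is a circle of length $2(b-a)$. For a fixed $\alpha$, let $\rho_n(q)$ be the infimum of the flux of paths from $q$ to $\{X>n\}$. This function is constant along leaves and nondecreasing in $n$.

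**Lemma 6.** *For $n\ge1$ and $r\ge p_n$,*
$$|\{u\in\Gamma:\rho_n(u)\le r\}|\le30nr .$$
*If $p_n<b-a$, then $\rho_n>0$ on some open arc of $\Gamma$.*

*Proof.* Follow the leaves from $\Gamma$ into the region $0\le X\le n$. The vertices in this region have at most $4(n+2)$ prongs in all. Remove from $\Gamma$ its two cone points, and the points whose leaves meet a vertex before leaving the region. At most $4n+10$ open arcs remain.

Each arc sweeps out a strip of constant width which does not overlap itself. The region has finite area, so the strip leaves it, either through $\Gamma$ or through the opening at $X=n$. The arcs of the second kind have total length at most $2p_n$.

Let $\Delta$ be an arc of the first kind. Its complete leaves run into the corridor in both directions. They form a flat strip $\Delta\times\mathbb R$ which avoids $\{X>n\}$. A path from $u\in\Delta$ to $\{X>n\}$ must leave this strip, so
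$$\rho_n(u)\ge\operatorname{dist}(u,\partial\Delta).$$
The measure in question is therefore at most $2p_n+2(4n+10)r\le30nr$. If $p_n<b-a$, there is at least one arc of the first kind. Q.E.D.

Let $n_k=\min\{n\ge1:p_n\le2^{-k}\}$. Since $1/n_k=\sum_{n\ge n_k}1/(n(n+1))$, condition (3) gives
$$\sum_{k\ge0}\frac1{n_k}\ge\sum_{n\ge1}\frac{\log_2(1/p_n)}{n(n+1)}=\infty.\tag{4}$$

### 2.2 Complex slopes

For $\tau=\alpha+i\varepsilon$ with $\varepsilon>0$, give $S$ the flat metric
$$g_\tau=|dY-\tau\,dX|^2=(dY-\alpha\,dX)^2+\varepsilon^2dX^2 .$$
Each end of $S$ contains infinitely many disjoint vertical cylinders with moduli bounded below. So $(S,g_i)$ is conformally $\mathbb C\setminus\{0\}$. In the coordinate $\zeta=Y-iX$, the structure $g_\tau$ has Beltrami differential
$$\frac{i-\tau}{i+\tau}\,\frac{d\bar\zeta}{d\zeta},$$
which is holomorphic in $\tau$.

Fix distinct points $x\in S$ and $y\in\Gamma$. Let $\Phi_\tau:(S,g_\tau)\to\mathbb C\setminus\{0\}$ be the conformal map sending the far end to $0$, the corridor end to $\infty$, and $y$ to $1$. By the Ahlfors–Bers theorem [AB], the function
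$$h_{x,y}(\tau)=\Phi_\tau(x)$$
is holomorphic in the upper half-plane. It omits the values $0$ and $1$.

We need two more classical facts.

**(A)** For each $\delta>0$ there is a $c(\delta)>0$ with the following property. Let $v$ be a continuous Sobolev function on the Riemann sphere. Suppose that $v=1$ on a continuum containing $0$ and a point of modulus at least $\delta$, and that $v=0$ on a continuum containing $1$ and $\infty$. Then $\int|\nabla v|^2\ge c(\delta)$. This is Teichmüller's ring estimate [Ah, Ch. III].

**(B)** Let $h$ be holomorphic in the upper half-plane and omit $0$ and $1$. Then the set of real $\alpha$ with $h(\alpha+i\varepsilon)\to0$ as $\varepsilon\to0$ is null. Indeed, $h$ is normal, so these limits are nontangential [LV], and the Lusin–Privalov uniqueness theorem applies [Po, Ch. 6].

**Lemma 7.** *Suppose that a half-leaf of slope $\alpha$ starts at $x$, stays in $\{X\ge0\}$ and is unbounded. Suppose also that $\rho_m(y)>0$ for some $m$. Then $h_{x,y}(\alpha+i\varepsilon)\to0$ as $\varepsilon\to0$.*

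*Proof.* Choose $k_0\ge0$ with $2^{-k_0}\le\rho_m(y)$, and take $k_1>k_0$. Put
$$H=\sum_{k=k_0}^{k_1}\frac1{n_k},\qquad N=\max(m,n_{k_1}).$$
Let $\psi$ be the continuous function equal to $1$ on $[0,2^{-k_1-1}]$ and to $0$ on $[2^{-k_0},\infty[$ which decreases linearly by $1/(Hn_k)$ on each $[2^{-k-1},2^{-k}]$ in between. Define
$$D=\max(\rho_N,\,-\varepsilon X),\qquad v=\psi\circ D .$$
The function $D$ is nonnegative and $1$-Lipschitz for $g_\tau$.

We have $v=1$ on $\{X>N\}$. The same holds on the half-leaf from $x$, because this half-leaf reaches $\{X>N\}$ with zero flux. We have $v=0$ near the corridor end, and on the half-leaf that runs from $y$ down the corridor. Hence $v\circ\Phi_\tau^{-1}$ is continuous on the sphere. It equals $1$ on a continuum containing $0$ and $h_{x,y}(\tau)$, and $0$ on a continuum containing $1$ and $\infty$.

We estimate its Dirichlet integral in the metric $g_\tau$. The region $0\le X\le N$ has area $O(\varepsilon)$, and $\psi$ does not depend on $\varepsilon$. So this region contributes $O(\varepsilon)$.

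In the corridor, use as coordinates the point $u\in\Gamma$ on the same leaf and $s=-\varepsilon X$. Then $g_\tau=du^2+ds^2$ and $D=\max(\rho_N(u),s)$. For $k_0\le k\le k_1$ we have $\rho_N\ge\rho_{n_k}$. By Lemma 6, the part of the corridor where $D\le2^{-k}$ has area at most $30n_k4^{-k}$. The corridor therefore contributes at most
$$\sum_{k=k_0}^{k_1}\Big(\frac{2^{k+1}}{Hn_k}\Big)^2\,30n_k4^{-k}=\frac{120}H .$$

Given $\delta>0$, use (4) to choose $k_1$ with $120/H<c(\delta)$. Then (A) gives $|h_{x,y}(\alpha+i\varepsilon)|<\delta$ for all small $\varepsilon$. Q.E.D.

**Theorem 2.** *Assume (3), and fix any point of $\Omega$, possibly a vertex. For almost every $\alpha$, each semi-orbit of slope $\pm\alpha$ starting at this point is dense in $R_\alpha$.*

*Proof.* Discard the countably many slopes that are not regular, or for which one of these semi-orbits later meets a vertex.

Suppose that one of the semi-orbits is not dense. By Lemma 2 it misses a window, which we may take not to contain the starting point. On the corresponding surface $S$, it lifts to a half-leaf in $\{X\ge0\}$, issuing from a copy $x$ of the starting point. This half-leaf is unbounded by Lemma 1.

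Fix a countable dense subset of $\Gamma$. By Lemma 6, it contains a point $y$ with $\rho_m(y)>0$ for some $m$. Lemma 7 then gives $h_{x,y}(\alpha+i\varepsilon)\to0$. By (B), this happens only for a null set of $\alpha$. There are countably many choices of $I$, $x$ and $y$. Q.E.D.

## 3 Dynamics on the Billiard

Fubini's theorem and the countability of the vertices turn Theorem 2 into a statement about a typical direction.

**Corollary 1.** *Assume (3), as is the case for $p_n=2^{-n}$. For almost every $\alpha$, the flow on $R_\alpha$ is topologically transitive. Moreover, almost every point of $L$ has dense forward and backward semi-orbits, and every semi-orbit issuing from a vertex is dense.*

We return to the alternative in Proposition 1, and write $K_\alpha$ for the closure of $\eta_\alpha\cap L$.

**Theorem 3.** *(i) If $p_{n+1}\le\lambda p_n$ for all $n$, with $\lambda<1/40$, then $K_\alpha=L$ for almost every $\alpha$.*

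*(ii) If $p_n=2^{-n}$, then for almost every $\alpha$ either $K_\alpha=L$, or $K_\alpha$ is a Cantor set of measure zero that meets no orbit through a vertex.*

*Proof.* (i) The escape orbit exists and is unique by Proposition 1(ii). Its past is dense by Theorem 1.

(ii) Suppose that a point of $K_\alpha$ has a dense semi-orbit which avoids the vertices. By continuity along this semi-orbit, all its crossings with $L$ belong to $K_\alpha$. So $K_\alpha=L$. By Corollary 1, such a point exists if $K_\alpha$ has positive measure, or if it meets an orbit through a vertex. Proposition 1(i) completes the proof. Q.E.D.

## 4 Conclusions

For exponential tables of ratio below $1/40$, the Cantor alternative of [DDL1, DDL2] occurs only in a null set of directions, and the flow is minimal in almost every direction. For every exponential table, including $p_n=2^{-n}$, the flow is transitive in almost every direction.

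We have not proved minimality for the ratio $1/2$ itself. Theorem 2 does not give it, because the point where the escape orbit leaves $L$ moves with $\alpha$, while that theorem concerns a fixed point. The constant $40$ comes from the covering argument in Proposition 2, and we do not claim that it is optimal. By Theorem 3(ii), the only remaining obstruction for $p_n=2^{-n}$ is a null Cantor set avoiding all the singular orbits.
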